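\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\too}{\longrightarrow}
\newcommand{\oHH}{\overline{HH}}
\newcommand{\oHP}{\overline{HP}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Spc}{Spc}
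\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\ECore}{ECore}

\begin{document}

\title[Moore objects and non-commutative motives]{Moore objects and the spectrum of \\ non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 19D50, 19D55}
\keywords{Tensor triangular geometry, non-commutative motives, Moore objects, algebraic $K$-theory, cyclic homology}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$, or its algebraic closure. Dell'Ambrogio and Tabuada proved that the spectrum of the monogenic core of non-commutative motives over $k$ surjects onto $\Spec(\bbZ)$, with a single point above $\{0\}$ and a single point above $p\bbZ$, and they described these points by means of $K$-theory, Hochschild homology and periodic cyclic homology. We give a short proof of this theorem. Uniqueness and all the descriptions come from one application of the structure theorem for modules over a principal ideal domain; no categorical localization, residue field object or K\"unneth formula is involved. We also give direct proofs of their results on the rationalized and on the enlarged monogenic core.
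\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Tensor triangular geometry}
Let $\cT$ be an essentially small tensor triangulated category with unit $\one$. A proper thick $\otimes$-ideal is {\em prime} if it contains a product only when it contains one of the factors. The primes are the points of Balmer's spectrum $\Spc(\cT)$; see \cite{Balmer-Prime}. This space is related to commutative algebra by the continuous comparison map of \cite[\S5]{Balmer-spectra},
\[
\rho:\Spc(\cT)\too\Spec(\End(\one)),\qquad \rho(\cP)=\{f\mid \cone(f)\notin\cP\}\,.
\]
Thus $\rho(\cP)$ records which cones of endomorphisms of $\one$ lie in $\cP$. To say that a fiber of $\rho$ has at most one point is to say that this information determines $\cP$.

\subsection*{Non-commutative motives}
Over a commutative ring $k$, Tabuada \cite{Additive} constructed the universal additive invariant $U^a_k$ and the universal localizing invariant $U^l_k$ of dg categories. Their targets $\Mot^a_k$ and $\Mot^l_k$, the categories of {\em non-commutative motives}, are tensor triangulated \cite{CT1}. Connective $K$-theory induces a functor $\overline K$ on the first one, and non-connective $K$-theory a functor $\overline\bbK$ on the second. Hochschild and periodic cyclic homology induce functors $\oHH$ and $\oHP$ on both. The tensor triangular geometry of these categories was first studied by Dell'Ambrogio and Tabuada \cite{DT}, who concentrated on the {\em monogenic cores} $\Core^a_k$ and $\Core^l_k$, that is, on the thick subcategories generated by the unit.

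\section{Statement of results}

The four statements below are due to Dell'Ambrogio and Tabuada and are numbered as in \cite{DT}. The principal one is Theorem~\ref{thm:main2}. We write $\Core_k$ for either monogenic core, and $\Core_{k;\bbQ}$ for its rationalization (see \S\ref{sub:rat}).

\begin{theorem}\label{thm:main1}
Let $k$ be a finite commutative ring or the algebraic closure of a finite field, and suppose that $k$ has $n$ prime ideals. Then $\Core_{k;\bbQ}$ and $\cD^{\mathrm{perf}}(\bbQ^n)$ are equivalent as tensor triangulated categories. In particular, $\Spc(\Core_{k;\bbQ})$ consists of $n$ points.
\end{theorem}

In the localizing case \cite{DT} also requires $k$ to be regular; we shall not need this.

\begin{theorem}\label{thm:main2}
Let $k$ be a finite field of characteristic $p$ or its algebraic closure.
\begin{itemize}
\item[(i)] The continuous map $\rho:\Spc(\Core^a_k)\to\Spec(\bbZ)$ is onto.
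\item[(ii)] The only point above $\{0\}$ is $\{M\in\Core^a_k\mid \overline K_*(M)_\bbQ=0\}$.
\item[(iii)] There is only one point above $p\bbZ$, and it is equal to each of
\[
\begin{array}{ll}
(a)&\{M\in\Core^a_k\mid \oHH(M)=0\}\,,\\
(b)&\{M\in\Core^a_k\mid \oHP(M)=0\}\,,\\
(c)&\{M\in\Core^a_k\mid \overline K_*(M)_{(p)}=0\}\,.
\end{array}
\]
\end{itemize}
Items {\rm(i)--(iii)} remain true with $\Core^l_k$ and $\overline\bbK$ in place of $\Core^a_k$ and $\overline K$.
\end{theorem}

The original proof passes to a Bousfield localization of a larger category with coproducts. There it uses relative homological algebra to obtain K\"unneth and universal coefficient formulas, builds residue field objects, and verifies the axioms of a classifying support datum. For (b) it proves in addition that $\oHP$ is monoidal on the core.

The simplest route that we know of in the literature is the later theorem of Dell'Ambrogio and Stanley \cite{DS}, which can be applied to the core localized at~$p$. Its proof uses central localization to reduce to a local category, constructs a Koszul residue object $\kappa$, shows that the maximal ideal annihilates $\kappa$, splits $M\otimes\kappa$ into shifts of $\kappa$, and concludes by a triangular Nakayama lemma. The descriptions (a) and (b) still require a separate argument. One could instead use a model of the core and Morita theory \cite{SS} to compare its localization with $\cD^{\mathrm{perf}}(\bbZ_{(p)})$, and then invoke the Hopkins--Neeman theorem \cite{Neeman}.

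Our argument, Theorem~\ref{thm:key}, takes place in the core itself. Suppose that a thick subcategory $\cP$ contains the cone of an integer exactly when that integer is prime to $p$. Each cyclic summand of $\overline K_*(M)_{(p)}$ gives a map to $M$ from a shift of $\one$ or of $\cone(p^e)$, and the sum of these maps has its cone in $\cP$. Since $\one$ and $\cone(p^e)$ are not in $\cP$, the motive $M$ can lie in $\cP$ only if there are no summands. We never use that $\cP$ is prime. Hence the argument applies directly to the kernels of $\oHH$ and $\oHP$, and it gives (a), (b), (c) and uniqueness at once. It also works above $\{0\}$.

The decomposition into Moore objects is not new. It is classical for complexes over a principal ideal domain, where Chebolu \cite{Chebolu} uses Moore complexes to study triangulated subcategories. Abstract versions under hereditary hypotheses appear in \cite{PR}, \cite[\S3]{KYZ} and \cite[\S4]{DT}, and homotopy classes are extended over cones in the same way in \cite[\S3]{DS}. The simplification consists in applying it to $M$ itself, modulo $\cP$, and in treating thick subcategories rather than primes. We do not recover the general theorems on hereditary and regular rings of \cite{DT,DS}, and we do not use them.

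Finally, let $\ECore_k$ be the smallest thick tensor subcategory of $\Mot^a_k$, or of $\Mot^l_k$, containing the unit and the motive of $k[t]$. The next two results are stated in \cite{DT} for the additive version; the proofs below cover both.

\begin{theorem}\label{thm:main3}
Over a field $k$ of characteristic zero, the kernels of $\oHH$ and of $\oHP$ on $\ECore_k$ are prime $\otimes$-ideals, and they are different.
\end{theorem}

\begin{proposition}\label{prop:main}
Over a field $k$ of characteristic zero:
\begin{itemize}
\item[(i)] The continuous map $\rho:\Spc(\ECore_k)\to\Spec(\bbZ)$ is onto.
\item[(ii)] Both primes of Theorem~\ref{thm:main3} lie above $\{0\}$.
\end{itemize}
\end{proposition}

The proof of Theorem~\ref{thm:main2} occupies \S\ref{sec:proof2} and is independent of \S\ref{sec:proof1} and \S\ref{sec:proof3}.

\section{Preliminaries}

\subsection{Triangular notations}\label{sub:tri}
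In a tensor triangulated category $\cT$ we put $\pi_i(M):=\Hom(\Sigma^i\one,M)$ and $\pi_*(M):=\bigoplus_i\pi_i(M)$. For $m\in\bbZ$, the {\em Moore object} $C(m)$ is a cone of $m\cdot\id_\one$. Then $C(m)\otimes M$ is a cone of $m\cdot\id_M$. If $s$ is zero or a prime number, the subscript $(s)$ denotes localization of abelian groups at $s\bbZ$; in particular $\bbZ_{(0)}=\bbQ$.

We write $\langle\cS\rangle$ for the thick subcategory generated by a set of objects $\cS$. By the five lemma, a natural transformation of (co)homological functors which is invertible on all shifts of the objects of $\cS$ is invertible on $\langle\cS\rangle$. We refer to this as {\em d\'evissage}. If $\cT=\langle\one\rangle$, then every thick subcategory $\cP$ is a $\otimes$-ideal: for $X\in\cP$, the subcategory $\{M\mid X\otimes M\in\cP\}$ is thick and contains $\one$.

We shall need the following consequence of Zorn's lemma.

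\begin{lemma}[{\cite[Lemma~2.2]{Balmer-Prime}}]\label{lem:zorn}
Let $\cT$ be essentially small. Let $\cJ$ be a thick $\otimes$-ideal, and let $\cS$ be a family of objects containing $\one$, stable under $\otimes$ and disjoint from $\cJ$. Then some prime contains $\cJ$ and is disjoint from $\cS$.
\end{lemma}

\subsection{Non-commutative motives}\label{sub:mot}
Let $\Mot_k$ be either category of motives, and $U(A)$ the motive of a $k$-algebra $A$. The following foundational facts are all that we use about $\Mot_k$.

\begin{itemize}
\item[(M1)] $\Mot_k$ is the homotopy category of a stable symmetric monoidal model category, and $U$ is symmetric monoidal, so that $\one=U(k)$; see \cite{Additive,CT1}. In particular, idempotents split in $\Mot_k$, and hence in $\Core_k$.
\item[(M2)] The unit co-represents $K$-theory: $\pi_*=\overline K_*$ on $\Mot^a_k$ and $\pi_*=\overline\bbK_*$ on $\Mot^l_k$; see \cite[Thm.~15.10]{Additive} and \cite{CT}. Thus $\End(\one)$ is the ring $K_0(k)$, and $\pi_i(\one)=K_i(k)$ for $i>0$. For $i<0$, the group $\pi_i(\one)$ is zero in $\Mot^a_k$ and is Bass's negative $K$-group of $k$ in $\Mot^l_k$.
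\item[(M3)] Hochschild homology and the mixed complex induce exact symmetric monoidal functors $\oHH$ and $\overline C$, from $\Mot_k$ to $\cD(k)$ and to the derived category of mixed complexes respectively; see \cite{CT1}. The functor $\oHP$ is the composite of $\overline C$ with $2$-periodization (recalled in \S\ref{sub:HP}). It is an exact functor to the derived category $\cD_2(k)$ of $2$-periodic complexes, and $\oHP(\one)$ has homology $k$ in even degrees and $0$ in odd degrees.
\end{itemize}
Negative $K$-groups of fields vanish. Hence, in both versions,
\begin{equation}\label{eq:field}
\End(\one)=\bbZ\quad\text{and}\quad\pi_i(\one)=0\ \text{ for } i<0\qquad\text{when $k$ is a field.}
\end{equation}

\subsection{Rationalization}\label{sub:rat}
The category $\Core_{k;\bbQ}$ has the objects of $\Core_k$, and its morphism groups are $\Hom(M,N)_\bbQ:=\Hom(M,N)\otimes\bbQ$. It is tensor triangulated, and its distinguished triangles are those isomorphic to the images of the distinguished triangles of $\Core_k$; see \cite[Thm.~3.6]{Balmer-spectra}. It appears only in Theorem~\ref{thm:main1}.

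\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}

We combine two $K$-theory computations with d\'evissage.

\medbreak
\textbf{Computation 1:} In degrees $\leq0$, the $K$-groups of a ring do not change upon dividing by a nilpotent ideal; see \cite[Chs.~IX and XII]{Bass}. The nilradical of $k$ is nilpotent, and the quotient is a product of $n$ fields. Therefore $\End(\one)=\bbZ^n$, and $\pi_i(\one)=0$ for $i<0$.

\medbreak
\textbf{Computation 2:} For $i>0$, the group $K_i$ of a finite ring is finite; see \cite[Prop.~IV.1.16]{Weibel}. As $K_i$ commutes with filtered colimits of rings, $K_i(k)$ is torsion in all our cases.

\medbreak
Consequently $\pi_*(\one)_\bbQ$ is the semisimple ring $R:=\bbQ^n$, placed in degree zero. Let $\cG$ be the category of finitely generated graded $R$-modules, with the graded tensor product and the Koszul symmetry. Homology identifies $\cD^{\mathrm{perf}}(R)$ with $\cG$. Under this identification, a triangle is distinguished if and only if its long sequence is exact. The objects $M$ with $\pi_*(M)_\bbQ$ finitely generated form a thick subcategory containing $\one$, so we obtain an exact functor
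\[
H:=\pi_*(-)_\bbQ:\Core_{k;\bbQ}\too\cG\,.
\]
It is lax symmetric monoidal and preserves the unit; the signs agree because, by (M1), the symmetry of $\Sigma\one\otimes\Sigma\one$ is $-1$. For a fixed $N$, consider the natural maps
\[
\Hom(M,N)_\bbQ\too\Hom_\cG(HM,HN)\,,\qquad HM\otimes_RHN\too H(M\otimes N)\,.
\]
Since $R$ is semisimple, all four terms are (co)homological functors of $M$. Both maps are invertible for $M=\Sigma^i\one$, and hence for all $M$ by d\'evissage. So $H$ is fully faithful and symmetric monoidal.

The $n$ primitive idempotents of $\End(\one)=\bbZ^n$ split in $\Core_k$, and $H$ sends their images to the $n$ simple $R$-modules $S_1,\dots,S_n$. Every object of $\cG$ is a finite sum of shifts of the $S_j$. Thus $H$ is an equivalence.

A thick subcategory of $\cG$ is determined by the $S_j$ that it contains, and any subset of them occurs. Since $S_j\otimes S_j\simeq S_j$ and $S_i\otimes S_j=0$ for $i\neq j$, the primes are those that omit exactly one $S_j$. There are $n$ of them. \qed

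\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}

We use one computation and two general statements. The first statement identifies the points, and the second shows that they exist.

\medbreak
\textbf{Computation:} Let $q$ be a power of $p$. Quillen \cite{Quillen} proved that $K_{2i}(\bbF_q)=0$ and $K_{2i-1}(\bbF_q)\simeq\bbZ/(q^i-1)$ for $i\geq1$. These groups are finite of order prime to $p$. Passing to the colimit in the case of the algebraic closure, and using \eqref{eq:field}, we get
\begin{equation}\label{eq:quillen}
\End(\one)=\bbZ\quad\text{and}\quad \pi_i(\one)_{(s)}=0\qquad\text{for } i\neq0,\ s\in\{0,p\}\,.
\end{equation}

\subsection{Thick subcategories and Moore objects}

\begin{theorem}\label{thm:key}
Let $\cT=\langle\one\rangle$ be a tensor triangulated category with $\End(\one)=\bbZ$. Let $s$ be zero or a prime number, and assume that $\pi_i(\one)_{(s)}=0$ for $i\neq0$. If $\cP$ is a thick subcategory such that, for all $m\in\bbZ$,
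\begin{equation}\label{eq:test}
C(m)\in\cP\quad\Longleftrightarrow\quad m\notin s\bbZ\,,
\end{equation}
then $\cP$ is equal to $\cN_s:=\{M\in\cT\mid\pi_*(M)_{(s)}=0\}$.
\end{theorem}

\begin{proof}
Let $M\in\cN_s$. The cohomological functor $\Hom(-,M)_{(s)}$ vanishes on the shifts of $\one$, hence on all of $\cT$, and in particular on $M$. So $m\cdot\id_M=0$ for some $m\notin s\bbZ$. Then $M$ is a direct summand of $C(m)\otimes M$, which lies in $\cP$ by \eqref{eq:test} and \S\ref{sub:tri}. Therefore $\cN_s\subseteq\cP$.

Conversely, let $M\in\cP$. The $\bbZ_{(s)}$-module $\pi_*(M)_{(s)}$ is finitely generated, because the objects with this property form a thick subcategory containing $\one$. The structure theorem, applied in each degree, gives
\[
\pi_*(M)_{(s)}=\bigoplus_{j=1}^r\bbZ_{(s)}\,x_j\,,\qquad \bbZ_{(s)}\,x_j\simeq\bbZ_{(s)}/m_j\bbZ_{(s)}\,,\qquad m_j\in s\bbZ\,,
\]
with $x_j$ homogeneous, say of degree $d_j$. After multiplying $x_j$ by an integer outside $s\bbZ$, we may assume that it is represented by a morphism $x_j:\Sigma^{d_j}\one\to M$ with $m_jx_j=0$.

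Put $E_j:=\one$ if $m_j=0$, and $E_j:=C(m_j)$ otherwise. Since $m_jx_j=0$, the morphism $x_j$ extends along the canonical map $\one\to E_j$ to a morphism $f_j:\Sigma^{d_j}E_j\to M$. By the long exact sequence, $\pi_*(E_j)_{(s)}$ is $\bbZ_{(s)}/m_j\bbZ_{(s)}$ in degree zero, generated by that canonical map. Hence
\[
f=(f_1,\dots,f_r):\ \bigoplus_{j=1}^r\Sigma^{d_j}E_j\too M
\]
induces an isomorphism on $\pi_*(-)_{(s)}$, that is, $\cone(f)\in\cN_s\subseteq\cP$. As $M\in\cP$, it follows that every $E_j$ lies in $\cP$. But \eqref{eq:test} excludes $C(m_j)$ from $\cP$, and it excludes $\one$ because $C(0)=\one\oplus\Sigma\one$. Therefore $r=0$, and $M\in\cN_s$.
\end{proof}

\subsection{Existence of primes}
The next lemma is a special case of Balmer's criterion \cite[Thm.~7.13]{Balmer-spectra}. Over $\bbZ$ it has a short direct proof.

\begin{lemma}\label{lem:onto}
Let $\cT$ be an essentially small tensor triangulated category with $\End(\one)=\bbZ$ and $\pi_i(\one)=0$ for $i<0$. Then $\rho:\Spc(\cT)\to\Spec(\bbZ)$ is onto.
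\end{lemma}

\begin{proof}
Let $\cJ$ consist of the objects $M$ such that $\Hom(X,M)_\bbQ=0$ for all $X$. By the long exact sequence, $\cJ$ is thick and contains $C(m)$ for $m\neq0$. Its objects are those for which $\id_M$ has finite order, so it is a $\otimes$-ideal and $\one\notin\cJ$. Lemma~\ref{lem:zorn} gives a prime containing $\cJ$, and this prime lies above $\{0\}$.

Now let $\ell$ be a prime number. If $\pi_i(X)=0$ for $i<0$, then the same holds for $C(\ell)\otimes X$, and $\pi_0(C(\ell)\otimes X)=\pi_0(X)/\ell$. By induction, $\pi_0(C(\ell)^{\otimes e})=\bbZ/\ell$ for all $e\geq1$. So no tensor power of $C(\ell)$ is zero, and Lemma~\ref{lem:zorn} gives a prime $\cP$ with $C(\ell)\notin\cP$. The prime ideal $\rho(\cP)$ contains $\ell$, and thus equals $\ell\bbZ$.
\end{proof}

\subsection{Conclusion of the proof}
Let $\cT$ be either monogenic core. Item (i) follows from \eqref{eq:field} and Lemma~\ref{lem:onto}.

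Let $s\in\{0,p\}$. By \eqref{eq:quillen}, Theorem~\ref{thm:key} applies to $\cT$. By the definition of $\rho$, every prime above $s\bbZ$ satisfies \eqref{eq:test}, and hence equals $\cN_s$. Such a prime exists by (i). In view of (M2), this proves (ii), the uniqueness in (iii), and the description (c).

Let $F$ be $\oHH$ or $\oHP$. It is an exact functor to a $k$-linear category, and $F(\one)\neq0$. The endomorphism $m\cdot\id_{F(\one)}$ is invertible if $m\neq0$ in $k$, and is zero otherwise. Therefore, over any field $k$,
\begin{equation}\label{eq:F}
F(C(m))=0\quad\Longleftrightarrow\quad m\neq0\ \text{ in } k\,.
\end{equation}
In our case this says that the thick subcategory $\Ker(F)$ satisfies \eqref{eq:test} with $s=p$. So $\Ker(F)=\cN_p$ by Theorem~\ref{thm:key}, which proves (a) and (b). \qed

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:proof3}

In this section $k$ is a field of characteristic zero. For $a\geq0$, let $L_a:=U(k[t_1,\dots,t_a])$, and let $\varepsilon_a:\one\to L_a$ be induced by the inclusion of the constants. By (M1) we have $L_a\otimes L_b\simeq L_{a+b}$, and this isomorphism identifies $\varepsilon_a\otimes\varepsilon_b$ with $\varepsilon_{a+b}$. Hence $\ECore_k=\langle L_a\mid a\geq0\rangle$, and this category is essentially small.

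\subsection{Hochschild homology}
The functor $\oHH$ is exact and symmetric monoidal, and the tensor product of two non-zero objects of $\cD(k)$ is non-zero. So $\Ker(\oHH)$ is prime.

\subsection{Periodic cyclic homology}\label{sub:HP}
The $2$-periodization of a mixed complex $(X,b,B)$ is the complex of graded Laurent series $X((u))$, with $u$ of homological degree $-2$ and differential $b+uB$. For complexes that are bounded below, such as those arising from $\ECore_k$, it is the product complex used in \cite{Kassel,DT}. Let $\Gamma:=k[u,u^{-1}]$, a graded field. Since $\overline C$ is monoidal, multiplication of Laurent series gives a natural map
\[
\mu_{M,N}:\oHP_*(M)\otimes_\Gamma\oHP_*(N)\too\oHP_*(M\otimes N)\,.
\]
Both sides are homological in each variable, and $\mu_{M,N}$ is invertible when $M$ and $N$ are shifts of $\one$.

In characteristic zero, the inclusion $k\to k[t_1,\dots,t_a]$ induces an isomorphism on periodic cyclic homology; see \cite[\S3]{Kassel} or \cite[E.5.1.4]{Loday}. Thus $\oHP$ inverts $\varepsilon_a$, $\varepsilon_b$ and $\varepsilon_a\otimes\varepsilon_b=\varepsilon_{a+b}$. By naturality, $\mu_{M,N}$ is invertible when $M$ and $N$ are shifts of $L_a$ and $L_b$. By d\'evissage in each variable, it is invertible for all $M,N\in\ECore_k$. A tensor product of graded $\Gamma$-modules vanishes exactly when one factor does, and $\oHP_*(\one)=\Gamma\neq0$. So $\Ker(\oHP)$ is prime.

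\subsection{The two primes are different}
We use the same object as \cite{DT}, namely $\cone(\varepsilon_1)$. It is killed by $\oHP$, as we have just seen. It is not killed by $\oHH$, because $\varepsilon_1$ induces the non-surjective map $k\to k[t]$ on $HH_0$. This proves Theorem~\ref{thm:main3}. \qed

\subsection{Proof of Proposition~\ref{prop:main}}
Item (i) follows from \eqref{eq:field} and Lemma~\ref{lem:onto}. By \eqref{eq:F}, each of the two kernels contains $C(m)$ exactly when $m\neq0$, which is item (ii). \qed

\end{document}
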